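\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{assum}[prop]{Assumption}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}

\title[The Variable Coefficient Thin Obstacle Problem]{The Variable Coefficient
Thin Obstacle Problem: A Short Proof of Optimal Regularity and of the Regularity
of the Regular Free Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Koch, R\"uland and Shi on the thin
obstacle problem with $W^{1,p}$ coefficients in $n+1$ dimensions. For the zero
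obstacle and $p>n+1$, solutions are of class
$C^{1,\min\{1-\frac{n+1}{p},\frac12\}}$ and the regular free boundary is of class
$C^{1,\alpha}$. For $p>2(n+1)$ the same holds with $W^{2,p}$ obstacles.

The proof rests on two observations. A truncated ratio of $L^2$ averages on
consecutive dyadic balls is monotone up to summable errors, and the distance of
the tangential gradient from a line decays geometrically near regular points. No
Carleman estimate, epiperimetric inequality, barrier or boundary Harnack
inequality is needed, and the frequency formula is used only for the Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the \emph{thin obstacle} or \emph{Signorini problem} for
divergence form operators with Sobolev coefficients. Its purpose is to obtain the
main theorems of Koch, R\"uland and Shi \cite{KRS17} by a short and elementary
argument.

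The setting is as follows. Let $B_1^+=\{x\in B_1\subset\R^{n+1}|\ x_{n+1}\geq0\}$
and $B_1'=B_1\cap\{x_{n+1}=0\}$. Let $A=(a^{ij})$ be a symmetric matrix field such
that, for some $p\in(n+1,\infty]$ and $M\geq1$,
\begin{equation}\label{eq:A}
M^{-1}|\xi|^2\leq a^{ij}\xi_i\xi_j\leq M|\xi|^2 \mbox{ for all }\xi\in\R^{n+1},
\qquad \|A\|_{W^{1,p}(B_1^+)}\leq M.
\end{equation}
Given an obstacle $\varphi$ on $B_1'$, we study functions $w\in H^1(B_1^+)$ which
locally minimize $\int a^{ij}\p_iw\,\p_jw$ under the constraint $w\geq\varphi$ on
$B_1'$. These are the weak solutions of
\begin{equation}\label{eq:main}
\begin{split}
\p_ia^{ij}\p_jw&=0\mbox{ in }B_1^+,\\
w\geq\varphi,\quad a^{n+1,j}\p_jw\leq0,\quad (w-\varphi)\,a^{n+1,j}\p_jw&=0
\mbox{ on }B_1'.
\end{split}
\end{equation}
The \emph{free boundary} $\Gamma_w$ is the boundary of $\{w>\varphi\}$ relative to
$B_1'$. If $\varphi=0$, the \emph{vanishing order} at $x_0\in\Gamma_w$ is
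\[
\kappa_{x_0}:=\limsup_{r\to0}
\frac{\ln\big(r^{-\frac{n+1}{2}}\|w\|_{L^2(B_{2r}^+(x_0)\setminus B_r^+(x_0))}\big)}{\ln r},
\]
and $\Gamma_{3/2}(w):=\{x_0\in\Gamma_w|\ \kappa_{x_0}=3/2\}$ is the \emph{regular
free boundary}. For other obstacles one applies this definition to $w-\Phi$, where
$\Phi$ extends $\varphi$ and has zero conormal derivative on $B_1'$ (see
Section~\ref{sec:obst}).

\subsection{Main results}

We write $x=(x'',x_n,x_{n+1})$ and $B''_\rho$ for balls in the variable $x''$.

\begin{thm}[Regular free boundary]\label{thm:fb}
Let $A$ satisfy \eqref{eq:A} and let $w$ solve \eqref{eq:main} with $\varphi=0$.
There is $\alpha=\alpha(n,p)>0$ with the following property. For every
$x_0\in\Gamma_{3/2}(w)$ there are $\rho>0$ and $g\in C^{1,\alpha}(B''_\rho(x_0))$
such that, after a rotation of $\R^n\times\{0\}$,
\[
\Gamma_w\cap B'_\rho(x_0)=\Gamma_{3/2}(w)\cap B'_\rho(x_0)
=\{x_n=g(x'')\}\cap B'_\rho(x_0).
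\]
\end{thm}

\begin{thm}[Optimal regularity]\label{thm:opt}
Let $A$ satisfy \eqref{eq:A} and let $w$ solve \eqref{eq:main} with $\varphi=0$.
Then
\[
\|w\|_{C^{1,\beta}(B_{1/2}^+)}\leq C(n,p,M)\|w\|_{L^2(B_1^+)},\qquad
\beta:=\min\Big\{1-\frac{n+1}{p},\frac12\Big\}.
\]
In particular, $\beta=1/2$ for all $p\in[2(n+1),\infty]$.
\end{thm}

\begin{thm}[Non-flat obstacles]\label{thm:obst}
Let $A$ satisfy \eqref{eq:A} with $p\in(2(n+1),\infty]$ and let $w$ solve
\eqref{eq:main} with $\varphi\in W^{2,p}(B_1')$. Then
\[
\|w\|_{C^{1,1/2}(B_{1/2}^+)}\leq
C(n,p,M)\big(\|w\|_{L^2(B_1^+)}+\|\varphi\|_{W^{2,p}(B_1')}\big),
\]
and the conclusion of Theorem \ref{thm:fb} holds.
\end{thm}

These statements are due to Koch, R\"uland and Shi (Theorems 1--4 in the arXiv
version of \cite{KRS17}); only the proof is new. Their paper also contains
asymptotic expansions and results on interior obstacles, which we do not discuss.

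\subsection{Literature and context}

Uraltseva \cite{U85}, \cite{U87} proved that under \eqref{eq:A} solutions are
$C^{1,\alpha_0}$ for some small $\alpha_0>0$. For the Laplacian, the optimal
exponent was found by Athanasopoulos and Caffarelli \cite{AC06}, and the regular
free boundary was treated by Athanasopoulos, Caffarelli and Salsa \cite{ACS08}.
Lipschitz coefficients were reached in \cite{GS14} and \cite{GPS16}, through a
generalized frequency formula and an epiperimetric inequality.

The original proof for $W^{1,p}$ coefficients combines the Carleman estimates of
\cite{KRS16} with a splitting of the differentiated equation, barriers built on a
Whitney decomposition, and a boundary Harnack inequality with right hand side. Two
later approaches cover even H\"older coefficients. R\"uland and Shi \cite{RS17}
linearize around the model solution, following Andersson \cite{An16}, and obtain
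the necessary compactness from the Weiss energy and the epiperimetric inequality.
Jeon, Petrosyan and Smit Vega Garcia \cite{JPS} freeze the coefficients, prove
Weiss and Almgren formulas for almost minimizers, and also conclude with the
epiperimetric inequality. A frequency formula for $W^{1,p}$ coefficients was
established by Andreucci, Focardi and Spadaro \cite{AFS}.

Several of our ideas come from earlier work. Almost monotonicity of a doubling
index, proved by harmonic approximation, is a known tool for linear equations
\cite{LS}, \cite{HJ}. Truncation by a power of the radius goes back to Caffarelli,
Salsa and Silvestre \cite{CSS}, and a truncated frequency is central in
\cite{JPS}. Blow-ups with moving centers are used as in the proof of Reifenberg
flatness in \cite{KRS17}. Our free boundary argument is an excess decay in the
manner of De Giorgi and is closest to \cite{An16}. There one already finds the
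derivatives along the edge of the model solution as a measure of flatness, and the
use of a spectral gap for the linearized problem.

\subsection{Difficulties and strategy}

At scale $r$ around a free boundary point, $w$ is within a relative error
$r^\delta$ of a solution $v$ of the problem with frozen coefficients. This
comparison has two weaknesses. It is useless at scales where $w$ decays very fast,
and the center need not be a free boundary point of $v$. We work with two
quantities for which neither matters.

The first is a \emph{truncated doubling ratio}. We replace the $L^2$ averages of
$w$ on dyadic balls by a majorant $b_k$ which may drop at most by the factor
$2^{-\lambda}$ in each step, where $3/2<\lambda<2$. The three-ball inequality for
$v$ holds at every center. It shows in a few lines that $b_{k+1}/b_k$ increases up
to summable errors. This one fact yields homogeneous blow-ups, the sharp growth
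bound and the openness of the regular set. It also absorbs the obstacle.

The second is the \emph{$L^2$ distance of the tangential gradient from a line}.
Tangential derivatives of $v$ satisfy a Caccioppoli inequality whatever the
contact set is. Hence the compactness needed to linearize, which is the delicate
point in \cite{An16} and \cite{RS17}, is immediate. The distance decays
geometrically and the optimal lines converge to the normals of the free boundary.
We never have to control the amplitude of $w$, or the rate at which $w$ approaches
its blow-up.

Besides linear theory, we quote only Uraltseva's estimate, which is also the
starting point of \cite{KRS16}, \cite{KRS17}, and two textbook facts on the
Laplacian. Neither optimal regularity nor free boundary regularity for the
Laplacian is assumed.

\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the quoted results. Section \ref{sec:opt} treats
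the doubling ratio and proves Theorem \ref{thm:opt}. Section \ref{sec:fb} treats
the excess and proves Theorem \ref{thm:fb}. Both sections allow a right hand side,
so that Theorem \ref{thm:obst} follows in Section \ref{sec:obst} by subtracting
the obstacle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item $\R^{n+1}_+:=\{x_{n+1}\geq0\}$, $B_r^+(x):=B_r(x)\cap\R^{n+1}_+$ and
$B_r'(x):=B_r(x)\cap\{x_{n+1}=0\}$. We identify $\R^n$ with $\R^n\times\{0\}$ and
write $\nabla':=(\p_1,\dots,\p_n)$.
\item $\|u\|_r:=\big(\fint_{B_r^+}|u|^2\big)^{1/2}$.
\item For a unit vector $e\in\R^n$ we set
$h_e(x):=c_n\Ree(x\cdot e+ix_{n+1})^{3/2}$, where $c_n>0$ is such that
$\|h_e\|_1=1$. The values of $\nabla'h_e$ lie in $\R e$. On $\R^n$ we have $h_e>0$
where $x\cdot e>0$, while $h_e=0$ and $\p_{n+1}h_e<0$ where $x\cdot e<0$.
\item $\gamma:=1-\frac{n+1}{p}$. For $p<\infty$, Morrey's inequality gives
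$A\in C^{0,\gamma}$.
\item Unless stated otherwise, $C$ depends only on $n,p,M$.
\end{itemize}

\subsection{Auxiliary results}

We say that $w\in H^1(B_R^+)$ is a \emph{solution with data $(A,f)$} if $w\geq0$
on $B_R'$ and
\begin{equation}\label{eq:vi}
\int_{B_R^+}A\nabla w\cdot\nabla(u-w)\geq\int_{B_R^+}f\,(u-w)
\end{equation}
for all $u\in H^1(B_R^+)$ with $u\geq0$ on $B_R'$ and $u=w$ on the curved part of
the boundary. Solutions with data $(I,0)$ are called \emph{Signorini solutions}.

\begin{prop}[Uraltseva \cite{U85}, \cite{U87}]\label{prop:U}
Let $A$ satisfy \eqref{eq:A} and let $f\in L^p(B_1^+)$. There is
$\alpha_0=\alpha_0(n,p,M)>0$ such that every solution in $B_1^+$ with data $(A,f)$
satisfies, for all $\rho<1$,
\[
\|w\|_{C^{1,\alpha_0}(B_\rho^+)}\leq
C(n,p,M,\rho)\big(\|w\|_{L^2(B_1^+)}+\|f\|_{L^p(B_1^+)}\big).
\]
\end{prop}

For $C^1$ functions, \eqref{eq:vi} is equivalent to the equation
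$-\p_ia^{ij}\p_jw=f$ together with the boundary conditions in \eqref{eq:main} (with
$\varphi=0$) in the pointwise sense. On $\Gamma_w$ both $w$ and $\nabla'w$ vanish,
since $w\geq0$ on $B_1'$. The conormal derivative vanishes there by continuity.
Thus
\begin{equation}\label{eq:jet}
w=|\nabla w|=0\mbox{ on }\Gamma_w.
\end{equation}

\begin{prop}[\cite{ACS08}; see also {\cite[Chapter 9]{PSU}}]\label{prop:ACS}
Let $v\not\equiv0$ be a Signorini solution in $B_R^+$.
\begin{itemize}
\item[(i)] The frequency
$N(r):=r\int_{B_r^+}|\nabla v|^2\big/\int_{\p B_r\cap\R^{n+1}_+}v^2$ is
nondecreasing on $(0,R)$. If it is constant, then $v$ is homogeneous.
\item[(ii)] If $v$ is homogeneous of degree $\kappa\in(1,2)$, then $\kappa=3/2$ and
$v$ is a positive multiple of some $h_e$.
\end{itemize}
\end{prop}

In (i) the origin need not be a free boundary point: the boundary terms in the
proof are $v\,\p_{n+1}v$ and $(x\cdot\nabla v)\,\p_{n+1}v$, and these vanish on
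$B_R'$ in any case. We use (i) in the following form.

\begin{lem}[Three balls]\label{lem:three}
A Signorini solution $v$ in $B_r^+$ satisfies
$\|v\|_{r/2}^2\leq\|v\|_r\|v\|_{r/4}$. If equality holds, then $v$ is homogeneous
in $B_r^+$.
\end{lem}

\begin{proof}
Assume $v\not\equiv0$ and let $H(s)$ be the mean of $v^2$ over
$\p B_s\cap\R^{n+1}_+$. Green's formula gives $sH'/H=2N$. Hence
$H(s/2)^2\leq H(s)H(s/4)$, with equality only if $N$ is constant on $[s/4,s]$.
Since $\|v\|_r^2=(n+1)\int_0^1H(rt)t^n\,dt$, both claims follow from the
Cauchy--Schwarz inequality and Proposition \ref{prop:ACS} (i).
\end{proof}

We also recall the Schauder estimate for divergence form equations
(\cite[Section 8.11]{GT}, \cite[Chapter 5]{Li}). Let $p<\infty$ and
$-\p_ia^{ij}\p_jw=f$ in $B_r^+(x)\subset B_1^+$. If $w=0$ on $B_r'(x)$, or if
$a^{n+1,j}\p_jw=0$ on $B_r'(x)$ (this set may be empty), then
\begin{equation}\label{eq:schauder}
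[\nabla w]_{C^{0,\gamma}(B_{r/2}^+(x))}\leq
C\big(r^{-1-\gamma}\|w\|_{L^\infty(B_r^+(x))}+\|f\|_{L^p(B_r^+(x))}\big).
\end{equation}

Sections \ref{sec:opt} and \ref{sec:fb} are carried out under the following
hypothesis.

\begin{assum}\label{assum}
The field $A$ satisfies \eqref{eq:A} with $p<\infty$, and $w$ is a solution in
$B_1^+$ with data $(A,f)$ such that $\|w\|_{L^2(B_1^+)}+\|f\|_{L^p(B_1^+)}\leq1$.
Moreover, $f=0$ or $p>2(n+1)$.
\end{assum}

This covers Theorems \ref{thm:fb} and \ref{thm:opt}, because we may multiply $w$
by a positive constant and replace $p=\infty$ by $p=4(n+1)$. We fix
\[
(\lambda,\delta):=\Big(\frac74,\,\gamma\Big)\mbox{ if }f=0,\qquad
(\lambda,\delta):=\Big(\frac54+\frac\gamma2,\,\frac\gamma2-\frac14\Big)
\mbox{ otherwise.}
\]
Then $3/2<\lambda\leq7/4$ and $0<\delta\leq\gamma$. In the second case
$\delta=1+\gamma-\lambda$.

\section{Optimal Regularity}\label{sec:opt}

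The goal of this section is the following result, which contains
Theorem~\ref{thm:opt}.

\begin{prop}\label{prop:opt}
Under Assumption \ref{assum},
\begin{equation}\label{eq:growth}
|w(x)|+|x-x_0||\nabla w(x)|\leq C|x-x_0|^{3/2}
\end{equation}
for all $x_0\in\Gamma_w\cap B'_{3/4}$ and $x\in B_{7/8}^+$. Moreover,
$\|w\|_{C^{1,\beta}(B_{1/2}^+)}\leq C$.
\end{prop}

\subsection{Truncated rescalings}

For $x_0\in\Gamma_w\cap B'_{3/4}$ let $T=T_{x_0}$ be the upper triangular matrix
with positive diagonal such that $TT^t=A(x_0)$. It depends continuously on $x_0$,
maps $\R^{n+1}_+$ and $\R^n$ onto themselves, and satisfies $|T|,|T^{-1}|\leq M$.
Let $r_k:=2^{-k}/(8M)$ and $m_k:=\|w(x_0+T\,\cdot)\|_{r_k}$. We define
\begin{equation}\label{eq:b}
b_0:=\max\{m_0,1\},\qquad b_{k+1}:=\max\{m_{k+1},2^{-\lambda}b_k\},\qquad
q_k:=\frac{b_{k+1}}{b_k}.
\end{equation}
These are continuous functions of $x_0$. They satisfy $b_0\leq C$,
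$b_k\geq2^{-\lambda k}$ and $2^{-\lambda}\leq q_k\leq2^{(n+1)/2}$. Moreover,
\begin{equation}\label{eq:active}
q_k>2^{-\lambda}\ \mbox{ implies }\ b_{k+1}=m_{k+1}.
\end{equation}
The rescalings
\[
w_k(y)=w_{x_0,k}(y):=\frac{w(x_0+r_kTy)}{b_k}
\]
satisfy $\|w_k\|_1\leq1$ and, for $m\geq0$,
\begin{equation}\label{eq:scale}
w_{k+m}(y)=\frac{b_k}{b_{k+m}}\,w_k(2^{-m}y),\qquad
\frac{b_k}{b_{k+m}}\leq2^{\lambda m}.
\end{equation}
The function $w_k$ is a solution in $B^+_{2^k}$ with data
\[
A_k(y):=T^{-1}A(x_0+r_kTy)T^{-t},\qquad f_k(y):=r_k^2b_k^{-1}f(x_0+r_kTy).
\]
We have $\|f_k\|_{L^p}\leq Cr_k^{1+\gamma}2^{\lambda k}\|f\|_{L^p}$. Hence, by the
choice of $\delta$, on $B_{2^k}^+$
\begin{equation}\label{eq:data}
|A_k(y)-I|\leq C2^{-\delta k}|y|^\gamma,\qquad
\|\nabla A_k\|_{L^p}+\|f_k\|_{L^p}\leq C2^{-\delta k}.
\end{equation}

\begin{lem}\label{lem:resc}
Let all centers lie in $\Gamma_w\cap B'_{3/4}$.
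\begin{itemize}
\item[(i)] There is $\alpha_1>0$ such that
$\|w_k\|_{C^{1,\alpha_1}(B^+_{2^{i-1}})}\leq C(n,p,M,i)$ for $0\leq i\leq k$.
\item[(ii)] Every sequence $w_{x_j,k_j}$ with $k_j\to\infty$ has a subsequence
which converges in $C^1_{loc}(\R^{n+1}_+)$ to a Signorini solution $v$ with
$v(0)=|\nabla v(0)|=0$.
\item[(iii)] For $k\geq1$ there is a Signorini solution $v_k$ in $B_1^+$ with
$\|w_k-v_k\|_{H^1(B_1^+)}\leq C2^{-\delta k}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply Proposition \ref{prop:U} to $w_{k-i}$ in $B_1^+$ and use
\eqref{eq:scale}. Statement (ii) follows from (i) and \eqref{eq:jet}: by
\eqref{eq:data}, the equation and the pointwise boundary conditions pass to the
limit.

For (iii), let $v_k$ minimize the Dirichlet energy in $B_1^+$ among the functions
which are nonnegative on $B_1'$ and equal to $w_k$ on the curved boundary. Set
$z:=v_k-w_k$. Testing the inequality for each of $v_k$, $w_k$ with the other
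function gives $\int\nabla v_k\cdot\nabla z\leq0$ and
$\int A_k\nabla w_k\cdot\nabla z\geq\int f_kz$. Thus
\[
\int_{B_1^+}|\nabla z|^2\leq
\int_{B_1^+}(A_k-I)\nabla w_k\cdot\nabla z-\int_{B_1^+}f_kz .
\]
The claim follows from (i), \eqref{eq:data} and Poincar\'e's inequality.
\end{proof}

\subsection{Almost monotonicity and blow-ups}

\begin{lem}[Almost monotonicity]\label{lem:mono}
There is $C_1=C_1(n,p,M)>0$ such that $Q_k:=q_k-C_12^{-\delta k}$ is
nondecreasing in $k\geq1$.
\end{lem}

\begin{proof}
It suffices to show $q_k\leq q_{k+1}+C2^{-\delta k}$ and to take
$C_1=C/(1-2^{-\delta})$. If $q_k=2^{-\lambda}$, this is trivial. Otherwise
$\|w_k\|_{1/2}=q_k$ by \eqref{eq:active}, while $\|w_k\|_1\leq1$ and
$\|w_k\|_{1/4}\leq q_kq_{k+1}$. Lemma \ref{lem:three} for $v_k$ and Lemma
\ref{lem:resc} (iii) yield
\[
q_k^2\leq q_kq_{k+1}+C2^{-\delta k}.
\]
Now divide by $q_k\geq1/4$.
\end{proof}

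Consequently, the limit
\[
q_\infty(x_0):=\lim_{k\to\infty}q_k(x_0)=\sup_{k\geq1}Q_k(x_0)
\]
exists and is a lower semicontinuous function on $\Gamma_w\cap B'_{3/4}$.

\begin{lem}[Blow-ups]\label{lem:blow}
Let $x_j\in\Gamma_w\cap B'_{3/4}$ and $k_j\to\infty$. Suppose that there is
$q>2^{-\lambda}$ such that $q_{k_j+i}(x_j)\to q$ for every $i\in\Z$. Then
$q=2^{-3/2}$, and a subsequence of $w_{x_j,k_j}$ converges in
$C^1_{loc}(\R^{n+1}_+)$ to some $h_e$.
\end{lem}

\begin{proof}
Let $v$ be a limit as in Lemma \ref{lem:resc} (ii). By \eqref{eq:active}, for
fixed $i$ and large $j$ we have $m_{k_j+i}(x_j)=b_{k_j+i}(x_j)$. Hence
$\|v\|_{2^{-i}}=q^i$ for all $i\in\Z$. By Lemma \ref{lem:three}, $v$ is
homogeneous, and its degree is $\kappa=-\log_2q<\lambda<2$. Since $v$ is $C^1$
with $v(0)=|\nabla v(0)|=0$ and $\|v\|_1=1$, we have $\kappa>1$. Proposition
\ref{prop:ACS} (ii) concludes the proof.
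\end{proof}

Taking $x_j=x_0$ and $k_j=j$, we obtain
\begin{equation}\label{eq:gap}
q_\infty(x_0)\in\{2^{-\lambda},2^{-3/2}\}
\mbox{ for all }x_0\in\Gamma_w\cap B'_{3/4}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:opt}}

\emph{Step 1: Growth.} Lemma \ref{lem:mono} and \eqref{eq:gap} give
$q_k\leq2^{-3/2}+C_12^{-\delta k}$ for $k\geq1$. The errors are summable, so
\[
b_k=b_0q_0\cdots q_{k-1}\leq C2^{-3k/2}.
\]
By Lemma \ref{lem:resc} (i), $|w|+r_k|\nabla w|\leq Cb_k$ in
$B^+_{r_k/(2M)}(x_0)$. This proves \eqref{eq:growth} for $|x-x_0|<r_0/(2M)$. For
the remaining $x$ it follows from Proposition \ref{prop:U}.

\medskip
\emph{Step 2: H\"older estimate.} Let $d(x):=\min\{\dist(x,\Gamma_w),1/8\}$. By
Step 1 and Proposition \ref{prop:U},
\[
|w|\leq Cd^{3/2}\mbox{ and }|\nabla w|\leq Cd^{1/2}\mbox{ in }B_{5/8}^+.
\]
Let $x,y\in B_{1/2}^+$. If $|x-y|\geq d(x)/2$, then $d(x),d(y)\leq3|x-y|$, and so
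$|\nabla w(x)-\nabla w(y)|\leq C|x-y|^{1/2}$.

Suppose now that $|x-y|<d(x)/2$. The set $B'_{d(x)}(x)$ is convex and does not meet
$\Gamma_w$. Hence either $w$ or its conormal derivative vanishes on all of it.
Since $|w|\leq Cd(x)^{3/2}$ in $B_{d(x)}^+(x)$, estimate \eqref{eq:schauder} gives
\[
|\nabla w(x)-\nabla w(y)|\leq C\big(d(x)^{\frac12-\gamma}+1\big)|x-y|^\gamma
\leq C|x-y|^\beta.
\]
This completes the proof. \qed

\begin{rmk}
Let $f=0$. Step 1 for one exponent $p_0>n+1$ applies to all $p\geq p_0$, so the
constant in Theorem \ref{thm:opt} stays bounded as $p\nearrow2(n+1)$. Moreover,
the weak derivatives of $A$ enter only through Proposition \ref{prop:U}. All other
steps, here and in Section \ref{sec:fb}, use only that $A\in C^{0,\gamma}$.
\end{rmk}

\section{Regularity of the Regular Free Boundary}\label{sec:fb}

In this section we prove the following result, which contains
Theorem~\ref{thm:fb}.

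\begin{prop}\label{prop:fb}
Under Assumption \ref{assum}, the conclusion of Theorem \ref{thm:fb} holds with
$\alpha:=\min\{\delta,1/8\}$.
\end{prop}

\subsection{Regular points}

\begin{lem}\label{lem:reg}
A point $x_0\in\Gamma_w\cap B'_{3/4}$ belongs to $\Gamma_{3/2}(w)$ if and only if
$q_\infty(x_0)=2^{-3/2}$. These points form a relatively open subset of
$\Gamma_w$. If $x_0$ is such a point and $\Gamma_w\ni x_j\to x_0$, then:
\begin{itemize}
\item[(i)] For any $k_j\to\infty$, a subsequence of $w_{x_j,k_j}$ converges in
$C^1_{loc}(\R^{n+1}_+)$ to some $h_e$.
\item[(ii)] If in addition $r_{k_j+1}<s_j\leq r_{k_j}$, a subsequence of
$w(x_j+s_j\,\cdot)/b_{k_j}(x_j)$ converges in $C^1_{loc}(\R^{n+1}_+)$ to
$c\,h_e\circ T_{x_0}^{-1}$ for some $e$ and some $c>0$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\{q_\infty=2^{-3/2}\}$ is relatively open by \eqref{eq:gap} and lower
semicontinuity. Let $x_0$ belong to it. For fixed $m\geq1$, $i\in\Z$ and large
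$j$,
\[
Q_m(x_j)\leq Q_{k_j+i}(x_j)\leq q_\infty(x_j)\leq2^{-3/2}.
\]
Letting first $j\to\infty$ and then $m\to\infty$, we find
$q_{k_j+i}(x_j)\to2^{-3/2}$. Thus (i) follows from Lemma \ref{lem:blow}. Statement
(ii) follows from (i), because the function in (ii) equals
$w_{x_j,k_j}\big((s_j/r_{k_j})T_{x_j}^{-1}\,\cdot\big)$.

It remains to identify the vanishing order. If $q_\infty(x_0)=2^{-\kappa}$, then
$b_k=r_k^{\kappa+o(1)}$. For $\kappa=\lambda$, Lemma \ref{lem:resc} (i) gives
$\kappa_{x_0}\geq\lambda>3/2$. For $\kappa=3/2$, statement (ii) with $x_j=x_0$
shows that $r^{-\frac{n+1}{2}}\|w\|_{L^2(B_{2r}^+(x_0)\setminus B_r^+(x_0))}$ is
comparable to $b_k$ when $r_{k+1}<r\leq r_k$ and $k$ is large. Hence
$\kappa_{x_0}=3/2$.
\end{proof}

\subsection{Decay of the excess}

We define the \emph{excess} of $u$ by
\[
E(u,r):=\min_L\|\dist(\nabla'u,L)\|_r,
\]
where $L$ ranges over the lines through the origin in $\R^n$. Note that
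\begin{equation}\label{eq:lip}
|E(u,r)-E(\tilde u,r)|\leq\|\nabla u-\nabla\tilde u\|_r .
\end{equation}
The excess of $h_e$ is zero. Under the scaling of $h_e$, a decay of $E(\cdot,r)$
like $r^{1/2}$ would be neutral. The next lemma gives linear decay, and it makes
no assumption on the position of the free boundary.

\begin{lem}\label{lem:decay}
Let $C_0:=2^{n+2}$. For every $\theta\in(0,1/2)$ there is $\eta>0$ with the
following property. If $v$ is a Signorini solution in $B_1^+$ and
$\|v-h_e\|_{H^1(B_1^+)}\leq\eta$ for some $e$, then
\[
E(v,\theta)\leq C_0\theta\,E(v,1).
\]
\end{lem}

\begin{proof}
\emph{Step 1: Caccioppoli inequality.} Let $\tau\in\R^n$ and
$z:=v(\cdot+t\tau)-v$ with $t$ small. Let $\zeta\in C_0^\infty(B_{3/4})$ satisfy
$0\leq\zeta\leq1$ and $\zeta=1$ on $B_{1/2}$. The functions $v+\zeta^2z$ and
$v(\cdot+t\tau)-\zeta^2z$ are nonnegative on $B_{3/4}'$. We use them as test
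functions for $v$ and $v(\cdot+t\tau)$, respectively, and add the two inequalities.
This gives $\int\nabla z\cdot\nabla(\zeta^2z)\leq0$, and so
$\int\zeta^2|\nabla z|^2\leq4\int|\nabla\zeta|^2z^2$. Dividing by $t^2$ and letting
$t\to0$ yields
\begin{equation}\label{eq:cacc}
\|\nabla\p_\tau v\|_{1/2}\leq C(n)\|\p_\tau v\|_1.
\end{equation}

\emph{Step 2: Linearization.} Suppose that the lemma fails for some $\theta$.
After rotations we obtain Signorini solutions $v_j\to h:=h_{e_n}$ in $H^1(B_1^+)$
with $E(v_j,\theta)>C_0\theta E_j$, where $E_j:=E(v_j,1)$. This inequality forces
$E_j>0$. By Proposition \ref{prop:U}, also $v_j\to h$ in $C^1(B_{3/4}^+)$. Let the
unit vector $\nu_j$ span a line realizing $E_j$. Since $E_j\to0$, we may choose
the signs so that $\nu_j\to e_n$. Set
\[
F_j:=\frac{\nabla'v_j-(\p_{\nu_j}v_j)\,\nu_j}{E_j},\qquad\mbox{so that }
\|F_j\|_1=1.
\]
Each component of $F_j$ has the form $\p_\tau v_j$ with a constant $\tau\in\R^n$.
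By \eqref{eq:cacc}, a subsequence converges to some $F$, weakly in
$H^1(B_{1/2}^+)$ and strongly in $L^2(B_{1/2}^+)$. The limit is harmonic in the
interior, and $\|F\|_{1/2}\leq2^{(n+1)/2}$.

Near a point of $B'_{1/2}\cap\{x_n<0\}$ we have $\p_{n+1}v_j<0$ for large $j$.
Hence $v_j$ and $F_j$ vanish on $\R^n$ near this point. Near a point of
$B'_{1/2}\cap\{x_n>0\}$ we have $v_j>0$ for large $j$. Hence the even extensions of
$v_j$ and $F_j$ are harmonic there. Therefore
\begin{equation}\label{eq:mixed}
F=0\mbox{ on }B'_{1/2}\cap\{x_n<0\},\qquad
\p_{n+1}F=0\mbox{ on }B'_{1/2}\cap\{x_n>0\}.
\end{equation}
The edge $\{x_n=x_{n+1}=0\}$ has zero capacity and $F\in H^1$. So $F$ is a
variational solution of this mixed problem.

\medskip
\emph{Step 3: Spectral gap.} Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of
eigenfunctions of the Laplacian on the upper hemisphere, with the boundary
conditions \eqref{eq:mixed}. Write the eigenvalues as $\kappa_l(\kappa_l+n-1)$,
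with $0\leq\kappa_1\leq\kappa_2\leq\dots$. Separation of variables gives
\[
F(x)=\sum_{l\geq1}c_l\,|x|^{\kappa_l}\phi_l(x/|x|),\qquad c_l\in\R^n,
\]
and the terms are orthogonal in $L^2(B_r^+)$ for each $r\leq1/2$.

The function $\p_nh=\frac32c_n\Ree(x_n+ix_{n+1})^{1/2}$ is a positive homogeneous
$H^1$ solution of the mixed problem. It therefore corresponds to $\phi_1$, and the
first term of the series equals $c\,\p_nh$ for some $c\in\R^n$. By the min-max
principle, the second eigenvalue is at least the second Neumann eigenvalue of the
hemisphere, which is $n$. Thus $\kappa_l\geq1$ for $l\geq2$, and
\[
\|F-c\,\p_nh\|_\theta\leq2\theta\|F\|_{1/2}<C_0\theta.
\]
Finally, we have
\[
\nabla'v_j-(\p_{\nu_j}v_j)(\nu_j+E_jc)=E_j\,(F_j-c\,\p_{\nu_j}v_j).
\]
Using the line spanned by $\nu_j+E_jc$ as a competitor, we obtain
\[
C_0\theta<\frac{E(v_j,\theta)}{E_j}\leq\|F_j-c\,\p_{\nu_j}v_j\|_\theta
\longrightarrow\|F-c\,\p_nh\|_\theta<C_0\theta.
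\]
This is a contradiction.
\end{proof}

We now iterate this estimate for $w$. In the rest of the section, constants may
depend on $w$.

\begin{lem}\label{lem:lines}
Let $0\in\Gamma_{3/2}(w)$. There are $\rho>0$ and $C>0$ such that
$\Gamma_w\cap B'_\rho\subset\Gamma_{3/2}(w)$ and the following holds. For all
$x_0\in\Gamma_w\cap B'_\rho$ and $r\in(0,\rho]$ there is a line $L(x_0,r)$ with
\begin{equation}\label{eq:lines}
\|\dist(\nabla'w,L(x_0,r))\|_{L^2(B_r^+(x_0))}\leq
Cr^\alpha\|\nabla'w\|_{L^2(B_{r/2}^+(x_0))},
\end{equation}
and the right hand side is positive.
\end{lem}

\begin{proof}
Since $\alpha<2-\lambda$, we can fix $\theta=2^{-m}<1/2$ with
$C_0\theta^{2-\lambda}\leq\frac12\theta^\alpha$. Let $\epsilon>0$. By Lemma
\ref{lem:reg} and a contradiction argument, there are $\rho$ and $k_0$ such that
every $x_0\in\Gamma_w\cap B'_\rho$ is regular and every $w_{x_0,k}$ with
$k\geq k_0$ is $\epsilon$-close in $C^1(B_1^+)$ to some $h_e$. We take $\epsilon$
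so small and $k_0$ so large that Lemma \ref{lem:decay} applies to the functions
$v_k$ of Lemma \ref{lem:resc} (iii), and that
\begin{equation}\label{eq:nondeg}
\|\nabla'w_k\|_\sigma\geq c(n,M)>0,\qquad\sigma:=1/(4M^2).
\end{equation}

By \eqref{eq:lip} and Lemma \ref{lem:resc} (iii), the decay for $v_k$ implies
\[
E(w_k,\theta)\leq C_0\theta\,E(w_k,1)+C2^{-\delta k}.
\]
Together with \eqref{eq:scale} and $\alpha\leq\delta$ this gives, for $k\geq k_0$,
\[
E(w_{k+m},1)\leq\theta^{1-\lambda}E(w_k,\theta)
\leq\tfrac12\theta^\alpha E(w_k,1)+C2^{-\alpha k}.
\]
Thus $e_k:=2^{\alpha k}E(w_k,1)$ satisfies $e_{k+m}\leq\frac12e_k+C$. As
$E(w_k,1)\leq C$ by Lemma \ref{lem:resc} (i), the sequence $e_k$ is bounded,
uniformly in $x_0$. In view of \eqref{eq:nondeg},
\begin{equation}\label{eq:Ek}
E(w_k,1)\leq C2^{-\alpha k}\|\nabla'w_k\|_\sigma .
\end{equation}

We return to the original variables. Decrease $\rho$ so that $M\rho\leq r_{k_0}$.
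Given $r\leq\rho$, choose $k\geq k_0$ with $r_{k+1}<Mr\leq r_k$. Then
$B_r^+\subset r_kTB_1^+$ and $r_kTB_\sigma^+\subset B_{r/2}^+$. Moreover,
\[
\nabla'w_k(y)=\frac{r_k}{b_k}(T')^t\,\nabla'w(x_0+r_kTy),
\]
where $T'$ is the restriction of $T$ to $\R^n$. The map $(T')^t$ sends lines to
lines and distorts distances at most by the factor $M$. So \eqref{eq:Ek} implies
\eqref{eq:lines}, and \eqref{eq:nondeg} gives the positivity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fb}}

After a translation, a dilation and a normalization, we may assume that the given
regular point is the origin. Let $\rho$ be as in Lemma \ref{lem:lines}, and set
$\Gamma:=\Gamma_w\cap B'_\rho$.

\medskip
\emph{Step 1: A H\"older continuous field of lines.} The angle
$\angle(L,\tilde L)\in[0,\pi/2]$ is a complete metric on the set of lines. Its
triangle inequality gives, for all $z\in\R^n$,
\[
\tfrac2\pi|z|\,\angle(L,\tilde L)\leq\dist(z,L)+\dist(z,\tilde L).
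\]
Let $x_0,x_1\in\Gamma$ and $r,s\leq\rho$. Suppose that
$D:=B_r^+(x_0)\cap B_s^+(x_1)$ contains both $B_{r/2}^+(x_0)$ and
$B_{s/2}^+(x_1)$. We insert $z=\nabla'w$, take $L^2(D)$ norms, apply
\eqref{eq:lines} and divide by $\|\nabla'w\|_{L^2(D)}>0$. This yields
\[
\angle(L(x_0,r),L(x_1,s))\leq C(r^\alpha+s^\alpha).
\]
The condition on $D$ holds if $x_0=x_1$ and $r/2\leq s\leq r$. It also holds if
$r=s=2|x_0-x_1|$. Summing over dyadic scales, we see that
$L(x_0):=\lim_{r\to0}L(x_0,r)$ exists and that
\begin{equation}\label{eq:holder}
\angle(L(x_0,r),L(x_0))\leq Cr^\alpha,\qquad
\angle(L(x_0),L(x_1))\leq C|x_0-x_1|^\alpha .
\end{equation}

\emph{Step 2: The lines are normal to $\Gamma$.} Let $x_j\to x_0$ in $\Gamma$ and
$s_j\to0$. Let $W=c\,h_e\circ T_{x_0}^{-1}$ be a limit as in Lemma \ref{lem:reg}
(ii), and set $\nu:=(T'_{x_0})^{-t}e$. The values of $\nabla'W$ lie in $\R\nu$. On
$\R^n$,
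\begin{equation}\label{eq:W}
W>0\mbox{ where }y\cdot\nu>0,\qquad
\nabla'W=0\mbox{ and }\p_{n+1}W<0\mbox{ where }y\cdot\nu<0.
\end{equation}
By \eqref{eq:holder}, $L(x_j,s_j)\to L(x_0)$. Passing to the limit in
\eqref{eq:lines} shows that $\nabla'W\in L(x_0)$ in $B_1^+$. Hence
$\R\nu=L(x_0)$.

Now let $x_j\neq y_j$ be points of $\Gamma$ which both tend to $x_0$, and take
$s_j=|y_j-x_j|$. By \eqref{eq:jet}, any limit point $z$ of $(y_j-x_j)/s_j$
satisfies $W(z)=|\nabla W(z)|=0$ for a limit $W$ as above. By \eqref{eq:W},
$z\cdot\nu=0$. We have shown that
\begin{equation}\label{eq:chord}
\mbox{every limit point of }\ \frac{y_j-x_j}{|y_j-x_j|}\
\mbox{ is orthogonal to }L(x_0).
\end{equation}

\emph{Step 3: The graph.} Rotate $\R^n$ so that $L(0)=\R e_n$. By
\eqref{eq:holder} and by \eqref{eq:chord} with $x_0=0$, we can decrease $\rho$ so
that
\begin{equation}\label{eq:cone}
|y_n-x_n|\leq|y''-x''|\quad\mbox{and}\quad\angle(L(x),\R e_n)\leq\pi/4
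\qquad\mbox{for all }x,y\in\Gamma.
\end{equation}
Next we apply Step 2 with $x_j=0$. By \eqref{eq:W} and the $C^1$ convergence, there
is $s<\rho/2$ such that $w>0$ on one of the two discs
\[
\{|x''|\leq s,\ x_n=\pm s,\ x_{n+1}=0\},
\]
while $a^{n+1,j}\p_jw<0$, and hence $w=0$, on the other. So for each
$x''\in B_s''$ the segment $\{x''\}\times[-s,s]$ meets $\Gamma$. By
\eqref{eq:cone} it does so in exactly one point $(x'',g(x''))$, and $g$ is
Lipschitz continuous. In particular,
\[
\Gamma_w\cap B_s'=\{x_n=g(x'')\}\cap B_s'.
\]
Write $L(x'',g(x''))=\R\,(-\xi(x''),1)$ with $\xi(x'')\in\R^{n-1}$. By
\eqref{eq:holder} and \eqref{eq:cone}, $\xi\in C^{0,\alpha}(B_s'')$. Finally,
\eqref{eq:chord} with $x_j=x_0=(x'',g(x''))$ says that
\[
g(y'')-g(x'')-\xi(x'')\cdot(y''-x'')=o(|y''-x''|)\quad\mbox{as }y''\to x''.
\]
Thus $\nabla g=\xi$ and $g\in C^{1,\alpha}(B''_s)$. \qed

\section{Non-flat Obstacles}\label{sec:obst}

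\begin{proof}[Proof of Theorem \ref{thm:obst}]
We may assume $p<\infty$, so that $1/2<\gamma<1$. Regard $\varphi$ as a function on
$B_1^+$ which is independent of $x_{n+1}$. Since $W^{1,p}(B_1^+)$ is an algebra,
\[
\psi:=-\frac{1}{a^{n+1,n+1}}\sum_{j=1}^na^{n+1,j}\p_j\varphi\in W^{1,p}(B_1^+).
\]
We extend $\psi$ to an element of $W^{1,p}(\R^{n+1}_+)$. The trace map
$\Psi\mapsto(\Psi,\p_{n+1}\Psi)|_{\R^n}$ from $W^{2,p}(\R^{n+1}_+)$ to
$W^{2-1/p,p}(\R^n)\times W^{1-1/p,p}(\R^n)$ has a bounded right inverse
\cite[Chapter 7]{AF}. Hence there is $\Psi\in W^{2,p}$ with $\Psi=0$ and
$\p_{n+1}\Psi=\psi$ on $B_1'$, such that $\Phi:=\varphi+\Psi$ satisfies
\[
\Phi=\varphi\mbox{ and }a^{n+1,j}\p_j\Phi=0\mbox{ on }B_1',\qquad
\|\Phi\|_{W^{2,p}(B_1^+)}\leq C\|\varphi\|_{W^{2,p}(B_1')}.
\]
An integration by parts shows that $w-\Phi$ is a solution with data $(A,f)$, where
$f:=\p_i(a^{ij}\p_j\Phi)$ and $\|f\|_{L^p}\leq C\|\varphi\|_{W^{2,p}}$. After
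multiplication by a constant, it satisfies Assumption \ref{assum}. Since
$\Phi\in C^{1,\gamma}\subset C^{1,1/2}$, the theorem follows from Propositions
\ref{prop:opt} and \ref{prop:fb}.
\end{proof}

\begin{rmk}
Two such extensions $\Phi$ agree to first order on $B_1'$. Near $x_0\in B_1'$ they
therefore differ by $O(|x-x_0|^{1+\gamma})$, and $1+\gamma>3/2$. So
$\Gamma_{3/2}(w)$ does not depend on the choice of $\Phi$. In the coordinates used
in \cite{KRS17} one has $a^{n+1,j}=0$ on $B_1'$ for $j\leq n$. There
$\Phi=\varphi$ is admissible, and the two definitions of regular points coincide.
\end{rmk}

\end{document}
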